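\documentclass[11pt]{article}
\usepackage{amsfonts,latexsym,amssymb,amsmath}

\newcommand{\qed}{\hphantom{.}\hfill $\Box$\medbreak}
\newcommand{\Proof}{\noindent{\bf Proof \ }}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{construction}[theorem]{Construction}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\Large\bf Frame difference families and 1-rotational resolvable designs of polynomial and quasi-polynomial order}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip12pt

\noindent {\bf Abstract:} Costa, Feng and Wang constructed 1-rotational $(pq+1,p+1,1)$-RBIBDs over $\F_p^+\times\F_q^+$ for prime powers $q$ beyond a threshold of size $p^{(2+o(1))p}$. We lower the threshold to $p^{C\log p}$, and to $p^C$ when $q$ is not a prime, under the necessary congruence $q\equiv1\pmod{p+1}$ alone. This is a special case of a theorem on frame difference families with arbitrary block size and index. For every abelian group $G$ and every subgroup $N$ containing its involutions, we give necessary and sufficient conditions for existence once $|G:N|$ exceeds a quasi-polynomial function of the other parameters. As an application we determine all $v\geq k^{C\log k}$ for which there is a 1-rotational $(v,k,1)$-RBIBD over a cyclic group.

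\section{Introduction}

All groups in this paper are finite and abelian. We write $\F_q^+$ for the additive group of the field of order $q$, and $G[2]$ for $\{g\in G:2g=0\}$. Constants implied by $O(\cdot)$ are absolute.

A $(v,k,1)$-RBIBD is a family of $k$-subsets of a $v$-set that covers each pair once, together with a partition of the family into parallel classes. It is {\em $1$-rotational} over $G$ if $G$ preserves both the family and the partition, fixes one point, and is regular on the other points.

Let $N$ be a subgroup of $G$. A $(G,N,k,\lambda)$ {\em frame difference family} (FDF) \cite{b99,cfw} is a family of $k$-subsets of $G$, called {\em base blocks}, with two properties. Its list of differences consists of $\lambda$ copies of $G\setminus N$. It also splits into $\lambda|N|/(k-1)$ subfamilies, each of whose unions represents every nontrivial coset of $N$ exactly once. An FDF with only one subfamily is {\em elementary}.

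\begin{proposition}\label{prop:rot}{\rm \cite{bz}}
There is a $1$-rotational $(|G|+1,k,1)$-RBIBD over $G$ if and only if there is a $(G,N,k,1)$-FDF for some subgroup $N$ of order $k-1$.
\end{proposition}

For general $k$, FDFs have been obtained by attaching cyclotomic conditions to a strong difference family and solving these conditions by Weil's theorem. M. Buratti, J. Yan and C. Wang \cite{byw} did this over prime fields. S. Costa, T. Feng and X. Wang \cite{cfw} extended their result and reduced its threshold for several strong difference families. Their Theorems 4.11--4.14 give 1-rotational RBIBDs over $N\times\F_q^+$, where $N$ is $\F_p^+$, $\F_p^+\times\F_{p+2}^+$ or $\Z_{2^m-1}$, and $k=|N|+1$ is even. They need $q\equiv1\pmod k$, or $q\equiv1\pmod{2k}$ when $N=\F_p^+$ with $p\equiv1\pmod4$, and their threshold for $q$ has size $k^{(2+o(1))k}$. The method was refined further for relative difference families in \cite{ccfw}, but we know of no general threshold for FDFs that is subexponential in $k$.

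Let $\tau(N)$ be the least positive integer $t$ such that $N$ is a direct product of $t$ groups, each cyclic or elementary abelian. Thus $\tau(N)\leq\max\{1,\log_2|N|\}$, and $\tau(N)\leq2$ for the three kinds of groups above. Our main result is as follows.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ with the following property. Let $k\geq3$ and $\lambda\geq1$, and let $N$ be a subgroup of $G$ containing $G[2]$. Put $H=G/N$, $q=|H|$ and $n=k\lambda|N|$. Assume one of the following:
\begin{itemize}
\item[$(i)$] $H$ is elementary abelian, noncyclic and of odd order, and $q\geq n^{C\tau(N)}$;
\item[$(ii)$] $H$ is cyclic and $q\geq n^{C\log n}$;
\item[$(iii)$] $q\geq n^{C(\log n)^2}$.
\end{itemize}
Then a $(G,N,k,\lambda)$-FDF exists if and only if
\begin{itemize}
\item[$(a)$] $\lambda|N|\equiv0\pmod{k-1}$ and $q\equiv1\pmod k$, and
\item[$(b)$] when $k$ is odd, $\lambda|G\setminus(G_0\cup N)|\equiv0\pmod4$ for every subgroup $G_0$ of index $2$ in $G$.
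\end{itemize}
\end{theorem}

An involution occurs an even number of times in any list of differences. For odd $\lambda$ the assumption $G[2]\subseteq N$ is therefore necessary too. Taking $\lambda=1$ and $G=N\times\F_q^+$, and enlarging $C$, we get the following improvement of Theorems 4.11--4.14 in \cite{cfw}.

\begin{corollary}\label{cor:field}
Let $k\geq4$ be even, let $N$ be any abelian group of order $k-1$, and let $q\equiv1\pmod k$ be a prime power. There is a $1$-rotational $((k-1)q+1,k,1)$-RBIBD over $N\times\F_q^+$ whenever $q\geq k^{C\log k}$. If $q$ is not a prime, then $q\geq k^{C\tau(N)}$ suffices.
\end{corollary}

For bounded $\tau(N)$ the second bound is polynomial, and it is best possible up to the value of $C$. We have not obtained a polynomial bound for prime $q$. Both points are discussed in Section 6.

Section 2 states the problem as a tiling problem and proves two basic lemmas. In Section 3 we show that a nearly perfect packing by complete multipartite graphs can be turned into an FDF at polynomial cost. This is an absorption argument. It uses the bipartite graphs of R. Montgomery \cite{mont}, and it absorbs zero-sum sets in the spirit of A. M\"uyesser and A. Pokrovskiy \cite{mp}. The idea of repairing an algebraic template by local trades comes from P. Keevash \cite{keevash} and from work on completing sparse Latin squares (cf. \cite{bart}). Section 4 constructs the packings, using the recent theorem of S. Li, Y. Li and G. Luo \cite{lll} on difference bases of cyclic groups. Section 5 contains applications.

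\section{Basic lemmas}

Condition $(a)$ is necessary by the definition of an FDF. If $k$ is odd, a base block with $j$ elements in $G_0$ has $2j(k-j)\equiv0\pmod4$ differences outside $G_0$, so $(b)$ is necessary as well. From now until the end of Section 4 we keep the notation of Theorem \ref{thm:main} and assume $G[2]\subseteq N$, $(a)$ and $(b)$. Note that $|2G|\geq q$, and that an equation $2x=g$ holds for at most a fraction $1/q$ of all $x\in G$.

\subsection{Tiles and cells}

Put $K=\binom k2$, $\nu=\lambda|N|/(k-1)$ and $b=(q-1)/k$. Let $V$ be the disjoint union of the sets
\begin{align*}
V_0&=\{(\{g,-g\},\iota):g\in G\setminus N,\ 1\leq\iota\leq\lambda\},\\
V_c&=\{(h,c):h\in H\setminus\{0\}\}\qquad(1\leq c\leq\nu).
\end{align*}
The elements of $V_c$ are said to have {\em kind} $c$, for $0\leq c\leq\nu$. We have $|V_0|=K\nu b$, $|V_c|=kb$ for $c\geq1$, and $|V|\leq nb$.

A {\em configuration of class} $c\in\{1,\dots,\nu\}$ is a graph, properly coloured with $0,1,\dots,k$, in which each vertex has a {\em value} in $G$ and each edge avoiding colour $0$ has an {\em index} $\iota\in\{1,\dots,\lambda\}$. An edge whose ends have values $x,y$ gets the {\em label} $(\{x-y,y-x\},\iota)$ if it avoids colour $0$, and the label $(y-x+N,c)$ if the end with value $x$ has colour $0$.

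A {\em cell of order} $m$ is a complete $(k+1)$-partite configuration with parts of size $m$ whose labels are distinct elements of $V$. We identify its edges with their labels, so a cell is a subset of $V$. A {\em tile} is a cell of order $1$. A subset of $V$ is {\em tileable} if it is a disjoint union of tiles.

\begin{lemma}\label{lem:tile}
If $V$ is tileable, then there is a $(G,N,k,\lambda)$-FDF.
\end{lemma}

\Proof For a tile of class $c$ with values $x_0,x_1,\dots,x_k$, put the base block $\{x_1-x_0,\dots,x_k-x_0\}$ in the $c$th subfamily. The partition of $V_0$ gives the required differences, and the partition of $V_c$ gives the required coset representatives. \qed

Let $E=G/2G$ if $k$ is odd and $E=\{0\}$ if $k$ is even, and put $e=|E|\leq|N|$. The {\em parity} $\pi(x)$ of $x=(\{g,-g\},\iota)\in V_0$ is the image of $g$ in $E$. Elements of other kinds have parity $0$, and the parity of a set is the sum of the parities of its elements. A tile has parity $0$, because $\sum_{1\leq i<j\leq k}(x_i-x_j)\equiv(k-1)\sum_{i\geq1}x_i\pmod{2G}$. Condition $(b)$ says that every homomorphism $E\to\Z_2$ vanishes on $\pi(V)$, so $\pi(V)=0$.

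\subsection{Absorbing a balanced set}

A set $X\subseteq V$ is {\em balanced} if $\pi(X)=0$ and, for some $c\geq1$, it consists of $eK$ elements of $V_0$ and $ek$ elements of $V_c$.

A {\em probe} is a random sequence of labels, of fixed length at most $n^6$, with the following properties.
\begin{itemize}
\item Each term has a fixed kind. A term of kind $0$ is $(\{g,-g\},\iota)$ with $(g,\iota)$ uniform in $G\times\{1,\dots,\lambda\}$. A term of kind $c\geq1$ is $(h,c)$ with $h$ uniform in $H$.
\item Any two terms are equal with probability at most $n/q$.
\end{itemize}
The terms need not be independent. A term of kind $c$ lies outside $V$ with probability $1/q$, and it equals a given element of $V_c$ with probability at most $1/|V_c|$.

\begin{construction}\label{con:switch}{\rm
Suppose that $\alpha+\alpha'=\beta+\beta'$ in $G$, and put $(i,j)=(1,2)$. Take vertices $u,u'$ of colour $i$ with values $0,\alpha-\beta$, and vertices $v,v'$ of colour $j$ with values $\alpha,\beta'$. The edges $uv,u'v',u'v,uv'$ then have differences $\alpha,\alpha',\beta,\beta'$.

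Take a Latin square of order $k$ on the colours other than $i$, with $j$ in position $(1,1)$. In every other position put a {\em grid vertex} of the colour shown there, with an independent uniform value in $G$. Read position $(1,1)$ as $v$ in its row and as $v'$ in its column. In the {\em first state} we form $2k$ cliques by adding $u$ to each row and $u'$ to each column. In the {\em second state} we add $u'$ to each row and $u$ to each column. The first state uses $uv,u'v'$ and the second uses $u'v,uv'$. Apart from these, both states use the same edges, once each. We call those edges {\em internal} and give them independent uniform indices where needed.

This is a {\em switch} from $\alpha,\alpha'$ to $\beta,\beta'$. For a relation in $H$ we do the same with $(i,j)=(0,1)$, lifting the four values arbitrarily to $G$.}
\end{construction}

\begin{lemma}\label{lem:absorb}
For each balanced set $X$ there is a probe with the following property. Whenever its terms are distinct and form a set $S\subseteq V\setminus X$, both $S$ and $S\cup X$ are tileable.
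\end{lemma}

\Proof All configurations below have the class $c$ of $X$. Let $x_1,\dots,x_l\in G$ represent the $l=eK$ elements of $X\cap V_0$.

We first choose $e$ cliques, with values $a_{s,0},\dots,a_{s,k}$ for $1\leq s\leq e$. Let $z_1,\dots,z_l$ list the differences $a_{s,i}-a_{s,j}$ with $1\leq i<j\leq k$, so that
$$\sum z_t=\sum_s\sum_{i\geq1}(k+1-2i)a_{s,i}.$$
Choose the $a_{s,i}$ with $i\geq1$ uniformly, subject to $\sum z_t\equiv\sum x_t\pmod{2G}$. For odd $k$ this condition always holds, since $\pi(X)=0$. For even $k$ it prescribes only $\sum a_{s,i}$ modulo $2G$, and $q$ is odd. In both cases these values are pairwise independent and uniform, their images in $H$ are mutually independent, and $\sum x_t-\sum z_t$ is uniform in $2G$. Choose $w$, as a function of these values, with $2w=\sum x_t-\sum z_t$. Then
\begin{equation}\label{eq:w}
\Pr(w\in N)\leq\Pr(2w\in N)\leq|N|/q.
\end{equation}
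Split $X\cap V_c$ into $e$ batches of size $k$. As $\gcd(k,q)=1$, we can choose $a_{s,0}$ so that the $k$ cosets $a_{s,i}-a_{s,0}+N$ have the same sum as the $s$th batch. They are then uniform among the $k$-tuples with this sum.

Take independent uniform $y_1,\dots,y_l,y,p_0\in G$ and put
\begin{align*}
(\alpha_t)&=(x_1,\dots,x_l,\ y_1,\dots,y_l,\ y,\ -y-w),\\
(\beta_t)&=(y_1,\dots,y_l,\ z_1,\dots,z_l,\ y+w,\ -y),
\end{align*}
and $p_t=p_{t-1}+\alpha_t-\beta_t$. Then $p_{2l}=p_0+2w$, $p_{2l+1}=p_0+w$ and $p_{2l+2}=p_0$. Call the elements $z_t$, $y_t$, $y$, $y+w$ and $p_0,\dots,p_{2l+1}$ {\em auxiliary}, and turn each into a label by giving it an independent uniform index. For $1\leq t\leq2l+2$ take a switch from $\alpha_t,p_{t-1}$ to $\beta_t,p_t$.

Do the same in $H$ with new variables. Here $l=ek$, the $x_t$ come from $X\cap V_c$, the $z_t$ are the cosets $a_{s,i}-a_{s,0}+N$, and the last two entries of $(\alpha_t)$ and $(\beta_t)$ are omitted. Now $p_{2l}=p_0$, and the auxiliary elements are the $z_t$, the $y_t$ and $p_0,\dots,p_{2l-1}$.

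The probe consists of all auxiliary labels and the labels of all internal edges. The second states of the switches tile $S$. The first states, together with the $e$ cliques, tile $S\cup X$. There are at most $e(k+1)^2$ switches, so the length is at most $2k(K+k)e(k+1)^2\leq n^6$. Every term is uniform.

It remains to bound the probability that two terms of the same kind coincide. This is at most $2/q$ if, modulo $N$, some independent uniform variable occurs with coefficient $\pm1$ in just one of them. The same bound holds for two of the $z_t$ in $H$, which are independent since $k\geq3$. Three cases are left.
\begin{itemize}
\item The terms are $y$ and $y+w$. A coincidence forces $w=0$ or $2y=-w$.
\item The terms are $p_s$ and $p_t$. Either $p_s-p_t$ contains some $y_j$ with coefficient $\pm1$, or it is one of $\pm w,\pm2w$. In kind $0$, the equation $p_s=-p_t$ prescribes $2p_0$.
\item The terms belong to edges joining one grid vertex, of value $g$, to two of $u,u',v,v'$. These two vertices are not $v$ and $v'$. So a coincidence either prescribes $2g$ in $G$, or forces one of $\alpha_t,\beta_t,p_{t-1},p_t,\alpha_t-\beta_t$ to vanish modulo $N$. Each of these five elements is uniform, or is some $x_j$, or is $-w$.
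\end{itemize}
By (\ref{eq:w}), the probability is at most $(|N|+1)/q\leq n/q$ in each case. \qed

\subsection{Deleting a regular graph from a cell}

Let $r>k$ be a prime and $m$ a power of $r$. A {\em template} on a cell of order $m$ is an identification of each of its parts $A_0,\dots,A_k$ with $\F_m$. The {\em blocks} of the template are the cliques $(x+iy)_{0\leq i\leq k}$ with $(x,y)\in\F_m^2$. They partition the cell into tiles. A {\em line} is a set of $m$ blocks given by an equation $\alpha x+\beta y=\gamma$, where $(\alpha,\beta)\in\F_r^2\setminus\{(0,0)\}$ and $\gamma\in\F_m$. Each block lies on $r+1$ lines, and two lines share at most one block. The blocks through a vertex form a line.

For fixed $k$ and sufficiently large $m$, decompositions of the following type are known from \cite{bklot}. We need $m$ to be only polynomially large.

\begin{lemma}\label{lem:delete}
Let $m\geq r^{16}$, and let $Z$ be a set of edges in a cell of order $m$ with a template. Suppose that
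\begin{itemize}
\item[$(1)$] for some $D$, each vertex is joined by $Z$ to exactly $D$ vertices of each other part;
\item[$(2)$] no block contains two edges of $Z$;
\item[$(3)$] on each line, at most $m/r^{16}$ blocks contain an edge of $Z$.
\end{itemize}
Then the complement of $Z$ in the cell is tileable.
\end{lemma}

\Proof {\em A trade.} Fix two parts $A_i,A_j$, and write $(u,v)$ for the block through $u\in A_i$ and $v\in A_j$. Its vertex in $A_l$ is $\rho u+(1-\rho)v$, where $\rho=(j-l)/(j-i)\in\F_r$, and $\rho\neq1$ if $l\neq i$. For $z\neq u$, consider the $2r$ blocks in $\{u,z\}\times(v+\F_r(z-u))$. Within them $u$ and $z$ have the same neighbours. So exchanging $u$ and $z$ in these blocks does not change the edges covered.

Now let $u,u'\in A_i$ and $v,v'\in A_j$ be such that
\begin{equation}\label{eq:indep}
u-u'\ \mbox{ and }\ v-v'\ \mbox{ are linearly independent over }\F_r.
\end{equation}
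For $z\in A_i$ we make three such exchanges at once:
$$\begin{array}{ll}
u\leftrightarrow z&\mbox{in }\{u,z\}\times(v+\F_r(z-u)),\\
u'\leftrightarrow z&\mbox{in }\{u',z\}\times(v'+\F_r(z-u')),\\
v\leftrightarrow v'&\mbox{in }(z+\F_r(v'-v))\times\{v,v'\}.
\end{array}$$
They involve the two {\em roots} $(u,v)$ and $(u',v')$, and $6r-4$ further blocks depending on $z$. Each further block, viewed as a function of $z$, is an affine bijection from $\F_m$ onto a line through a root. By (\ref{eq:indep}) these $6r-4$ functions are distinct, so any two agree for at most one $z$.

Suppose that all $6r-2$ blocks are distinct. Only $(z,v)$ and $(z,v')$ take part in two exchanges, and their edges between $A_i$ and $A_j$ become $uv'$ and $u'v$. Since each exchange alone changes nothing, the multiset of covered edges changes by
$$(uv'-uv-zv'+zv)+(u'v-u'v'-zv+zv')=uv'+u'v-uv-u'v'.$$
Thus the trade gains $uv',u'v$ and loses $uv,u'v'$.

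{\em Reduction to trades.} Put $\eta=r^{-16}$, so that $D\leq\eta m$ and $|Z|\leq\eta m^2$. Fix $\theta\in\F_m\setminus\F_r$. Let $\cal P$ consist of the blocks for which $x+\theta y$ lies in a fixed set of size $D$. Every line contains exactly $D$ of them. Let $Z^+$ be the set of edges covered by $\cal P$ and not in $Z$, and let $Z^-$ be the set of edges of $Z$ not covered by $\cal P$. We discard $\cal P$. It suffices to alter the other blocks so that they gain $Z^+$ and lose $Z^-$.

For $i<j$, direct the edges of $Z^+$ from $A_i$ to $A_j$ and those of $Z^-$ from $A_j$ to $A_i$. By $(1)$ these edges split into directed cycles. Over all pairs of parts, the cycles have total length at most $2\eta m^2$, and at most $\eta m$ of them pass through any vertex.

Extend each cycle $v_1\cdots v_{2s}$ to an abstract quadrangulated disc as follows. Add new vertices $v'_1,\dots,v'_{2s}$, the edges $v_tv'_t$ and $v'_tv'_{t+1}$ (subscripts modulo $2s$), and the chords $v'_tv'_{2s+1-t}$ for $2\leq t\leq s-1$. All degrees are at most $4$. Altogether there are at most $5\eta m^2$ new edges and at most $3\eta m^2$ faces. Orient the faces coherently with the boundary cycle. Say that a face gains the two edges it traverses from $A_i$ to $A_j$ and loses the other two, where $v'_t$ belongs to the one of $A_i,A_j$ not containing $v_t$. Each new edge is gained once and lost once, so the total effect is to gain $Z^+$ and lose $Z^-$.

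We work in two stages. In the first stage we map the new vertices into their parts one at a time, and select the block through each new edge as soon as both its ends are mapped. Every face is to satisfy (\ref{eq:indep}). In the second stage we choose $z$ for each face in turn and select the $6r-4$ further blocks of its trade. Call a block {\em used} if it lies in $\cal P$, meets $Z$, or has been selected. If we always select distinct unused blocks, then the trades involve disjoint sets of blocks outside $\cal P$, and together they have the required effect.

{\em The choices.} Each step chooses an element $z\in\F_m$ and selects at most $6r$ blocks. As $z$ varies, each of them runs through a line, its {\em track}. Say that a selected block is {\em free} on the other $r$ lines through it. A line is {\em full} if at least $m/r^8$ blocks are free on it. We never select a block that would be free on a full line. Hence at most $m/r^8+6r\leq2m/r^8$ blocks are ever free on a line. At most $19r\eta m^2$ blocks are selected in total, so there are at most $19m/r^6$ full lines.

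In the first stage a track consists of the blocks through some vertex $a$. It is the track of at most four blocks for each disc vertex mapped to $a$. At most $\eta m$ old vertices are mapped to $a$. At most $2m/r^8$ new vertices are, because when $v'_t$ is mapped to $a$ the block through $v_tv'_t$ is free on this line. So during the first stage a line has at most $6\eta m+10m/r^8\leq11m/r^8$ used blocks. In particular it contains at most this many roots. In the second stage every track passes through a root of its face. Hence a line never has more than $(1+6r)\,11m/r^8\leq70m/r^7$ used blocks.

Used blocks and full lines therefore exclude at most $6r(70m/r^7+19m/r^6)<m/2$ values of $z$, as $r\geq5$. In the first stage we also exclude the at most $12$ images of mapped vertices at distance two in the disc, which keeps the blocks selected in any one step distinct. We exclude at most $4r$ more values to obtain (\ref{eq:indep}) for the faces being completed. In the second stage we exclude at most $18r^2$ values for which two selected blocks coincide. A choice always remains. \qed

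\section{FDFs from nearly perfect packings of cells}

We use two known tools. The first is from Section 2.3 of \cite{mont}.

\begin{lemma}\label{lem:mont}{\rm \cite{mont}}
For every sufficiently large $h$ there is a bipartite graph of maximum degree at most $40$, with sides $X$ and $Y\cup R$, where $|X|=3h$ and $|Y|=|R|=2h$, such that $X$ can be perfectly matched to $Y\cup R'$ for every $R'\subseteq R$ of size $h$.
\end{lemma}

The second is the Chernoff bound in its martingale form (cf. \cite{freed}). If random variables with values in $[0,\ell]$ are revealed in turn, and their conditional expectations sum to at most $M$, then their sum exceeds $M+x$ with probability at most
\begin{equation}\label{eq:chernoff}
\exp\left(-\frac{x^2}{\ell(2M+x)}\right).
\end{equation}
For independent variables with total expectation $M$, the same bound holds for the lower tail.

\begin{theorem}\label{thm:transfer}
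There is an absolute constant $r_0$ with the following property. Let $r\geq\max\{r_0,n+1,\log q\}$ be a prime, let $m=r^{240}$, and suppose that $q\geq m^5$. If disjoint cells of order $m$ cover all but at most $r^{-61}|V|$ elements of $V$, then there is a $(G,N,k,\lambda)$-FDF.
\end{theorem}

\Proof We shall find a set $Z$ that satisfies Lemma \ref{lem:delete} in every cell and that can be tiled together with the elements outside the cells. Note that $|V|\leq rb\leq\exp(2r)$, $b\geq m^4$ and $e(K+k)\leq r^2$.

Each class has at most $b/m^2$ cells, and hence at least $(1-\nu r^{-61})b/m^2$. Discard cells until all classes have the same number $\mu$ of cells, keeping $\mu m^2\geq(1-r^{-60})b$. Let $L$ be the set of elements outside the remaining cells, so $|L|\leq r^{-60}|V|$.

A {\em star} is the set of $m$ edges joining a vertex of a cell to another part. Its edges have one kind, and the blocks through them form a line. A subset of $V$ has {\em weight} $s$ if it has $K\nu s$ elements of kind $0$ and $ks$ elements of every other kind. Thus $L$ has weight $b-\mu m^2$. A subset of $V\setminus L$ has weight $s$ exactly when, for every kind, it has on average $s/(\mu m)$ elements per star of that kind.

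\medskip
{\em Step 1: the templates.} We shall use the following probes:
\begin{itemize}
\item a single term of any kind;
\item a {\em wire}, that is, $e$ terms of kind $0$ given by $g+g_1,\dots,g+g_e$, where $g$ is uniform and the $g_i\in G$ represent the elements of $E$;
\item the labels of a clique of a given class with independent uniform values;
\item for each $f\in V$, the other labels of a clique in which one edge is fixed with label $f$ and the remaining values are independent and uniform (the class is $1$ if $f\in V_0$);
\item one probe from Lemma \ref{lem:absorb} for each balanced set.
\end{itemize}
Indices are independent and uniform. There are at most $\exp(r^4)$ probes in this list.

Choose the templates of the cells independently and uniformly. Two distinct edges of a cell then lie in one block with probability at most $1/m$. Fix two terms of a probe. The probability that they are distinct edges of one block, viewed as a function of the templates, is a sum of independent contributions from the cells. Each contribution is at most $m^2/b\leq m^{-2}$, and the total expectation is at most $1/m$. By (\ref{eq:chernoff}) the sum exceeds $2/m$ with probability at most $\exp(-m/3)$. So we can fix templates for which it is at most $2/m$, for every pair of terms of every probe in the list.

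\medskip
{\em Step 2: a reserve.} Fix $\theta\in\F_m\setminus\F_r$. To the pairs $0\leq i<j\leq k$ assign distinct cyclotomic classes $C_{ij}$ of index $r^{60}-1$ in $\F_m$. Their common size is the even number
$$2d=1+r^{60}+r^{120}+r^{180}.$$
In every cell, take the edge between $A_i$ and $A_j$ from each block with $x+\theta y\in C_{ij}$. Let $R$ be the set of all these edges. Then $|R|\leq2r^{-60}|V|$, no block contains two edges of $R$, and at most $r^{183}$ blocks of a line meet $R$.

Between two parts, $R$ is the $2d$-regular graph defined by $\alpha u+\beta v\in C_{ij}$ for certain $\alpha,\beta\neq0$. By the usual estimate for Gauss sums, its nontrivial singular values are at most $\sqrt m$. We claim that
\begin{itemize}
\item[$(*)$] every assignment $f$ of integers in $[2d/3,4d/3]$ to the vertices of $A_i\cup A_j$ with $f(A_i)=f(A_j)$ is the degree sequence of a subgraph of this graph.
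\end{itemize}
By the max-flow min-cut theorem, we need at least $f(S)+f(T)-f(A_j)$ edges between any $S\subseteq A_i$ and $T\subseteq A_j$. By symmetry assume $|S|\leq|T|$, and put $T'=A_j\setminus T$, so that $|S|+|T'|\leq m$. The number of edges between $S$ and $T'$ is at most
$$\frac{2d}{m}|S||T'|+\sqrt{m|S||T'|}\leq\frac{d+\sqrt m}{2}(|S|+|T'|)\leq\frac{2d}{3}(|S|+|T'|).$$
So at least $\frac{4d}3|S|-\frac{2d}3|T'|\geq f(S)-f(T')$ edges join $S$ to $T$. This proves $(*)$.

\medskip
{\em Step 3: random selection.} We build a set $U$, initially empty, whose size will never exceed $r^{-49}|V|$. An outcome of a probe is {\em good} if its terms are edges of cells and lie in distinct blocks, none of which meets $R\cup U$. At most $2r^{-47}|V|$ elements lie in $L$ or in a block meeting $R\cup U$. A term equals a given element with probability at most $r/|V|$. So by Step 1 an outcome fails to be good with probability at most
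$$r^6(2r^{-46}+1/q)+r^{12}(n/q+2/m)\leq3r^{-40}.$$

In a {\em round} we go through a list of probes, sample each one conditionally on being good, and add its terms to $U$. A term of kind $c$ then takes a given value with conditional probability at most $(1+r^{-39})/|V_c|$. Suppose that the round has $\ell_c$ terms of kind $c$. Apply (\ref{eq:chernoff}) with $\ell=r^6$, $M\leq m$ and $x=r^{160}$ to each of the at most $|V|$ stars and lines. We find that the round can be carried out so that
\begin{equation}\label{eq:round}
\mbox{each star of kind $c$ receives at most }(1+r^{-39})\frac{m\ell_c}{|V_c|}+r^{160}\mbox{ elements},
\end{equation}
and the blocks of each line receive at most $3r^{194}$ elements. All rounds below are carried out in this way.

\medskip
{\em Step 4: the absorber.} Write $|R\cap V_c|=2h_c$ for $0\leq c\leq\nu$. Create $3h_c$ {\em slots} of kind $c$ for each $c$. For each element of $L$ create one more slot, of the same kind as that element. Number the slots $1,\dots,T$, where $T\leq4r^{-60}|V|$. Let $c(t)$ be the kind of slot $t$ if this is positive, and let $c(t)=1$ otherwise.

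In the first round we select a set $Y_c\subseteq V_c$ of size $2h_c$ for each $c$, and a wire $W_t$ and a set $P_t\subseteq V_0\cup V_{c(t)}$ for each slot $t$. The sets $Y_c$ and $P_t$ are selected one element at a time. The size of $P_t$ in each kind is such that $P_t\cup W_t$, with one further element of the kind of slot $t$, has $eK$ elements in $V_0$ and $ek$ in $V_{c(t)}$. Let $U_1$ be the set selected in this round. Each wire has exactly one element of each parity. Put $W_0=W_T$.

For each $c$, place the graph of Lemma \ref{lem:mont} between the $3h_c$ slots of kind $c$ created first and $Y_c\cup(R\cap V_c)$. The {\em options} of such a slot are its neighbours. A slot created for an element of $L$ has that element as its only option. In the second round we use the probe of Lemma \ref{lem:absorb} for every balanced set of the form
\begin{equation}\label{eq:X}
X=P_t\cup\{x,w\}\cup(W_{t-1}\setminus\{w'\}),
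\end{equation}
where $x$ is an option of slot $t$, $w\in W_t$ and $w'\in W_{t-1}$. Denote the selected set by $S_X$.

Call $R'\subseteq R$ a {\em half} if it has $h_c$ elements of each kind $c$, that is, if it has weight $\mu md$. For any half $R'$, the set $U\cup L\cup R'$ has the same number of elements of each kind as some collection of tiles, and these numbers do not depend on $R'$. Its size is at most $T(r^2+40r^8)\leq r^{-51}|V|$. In the third round we add random tiles until this collection has equally many tiles in every class. This multiplies the size by at most $\nu$. Since $L$ and $R'$ have integer weights, $U$ now has an integer weight $s$.

Put $u=s/(\mu m)$, so $u\leq2r^{191}$. Add up (\ref{eq:round}) over the three rounds and use $ms/b\leq u$. It follows that every star contains at most $u+4r^{160}$ elements of $U$. Also, at most $r^{195}$ blocks of any line meet $R\cup U$.

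\medskip
{\em Step 5: making the degrees nearly equal.} For a star $\Sigma$ put
$$\varphi(\Sigma)=u+r^{170}-|U\cap\Sigma|\in[r^{170}/2,\ 3r^{191}].$$
For two parts of a cell, $\varphi$ has the same sum $\Phi\geq mr^{170}/2$ over the stars on either side. Independently for each edge, mark it with probability $\varphi(\Sigma)\varphi(\Sigma')/\Phi\leq18r^{-28}$, where $\Sigma,\Sigma'$ are its two stars. Let $F$ be the set of marked edges whose block contains no other marked edge and does not meet $R\cup U$.

The expected number of marked edges in $\Sigma$ is $\varphi(\Sigma)$. The expected number of these that are not in $F$ is at most $18r^{-28}(r^{195}+r^2\varphi(\Sigma))\leq r^{168}$. Different blocks behave independently. By (\ref{eq:chernoff}) we can therefore fix $F$ so that every star contains between $u$ and $u+2r^{170}$ elements of $U\cup F$, and at most $r^{215}$ blocks of any line meet $F$. Averaging over the stars gives $|F|\leq2r^{-70}|V|$. Add $F$ to $U$.

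In the fourth round we extend every $f\in F$ to a tile. We also add random tiles, so that each class gets the same number $s'\leq|F|+\mu m$ of new tiles and $\mu m$ divides $s+s'$. As $s'/b\leq3r^{-69}$, by (\ref{eq:round}) every star now contains between $u$ and $u+r^{172}$ elements of $U$. In every kind the average is the integer $D_0=(s+s')/(\mu m)$. The bound $|U|\leq r^{-49}|V|$ has held throughout.

\medskip
{\em Step 6: the tiling.} The numbers $D_0+d-|U\cap\Sigma|$ differ from $d$ by at most $r^{172}<d/3$. By $(*)$ there is $R'\subseteq R$ such that $Z=U\cup R'$ has exactly $D_0+d$ elements in every star. In every kind $R'$ has on average $d$ elements per star, so it is a half. No block contains two edges of $Z$, and fewer than $r^{216}<m/r^{16}$ blocks of any line meet $Z$. By Lemma \ref{lem:delete}, $V\setminus(L\cup Z)$ is tileable.

The set $U\setminus U_1$ is a disjoint union of tiles and of the sets $S_X$, so it is tileable too. As $\pi(V)=0$, we get $\pi(L\cup R'\cup U_1)=0$. By Lemma \ref{lem:mont} we can choose an option $x_t$ for every slot so that $x_1,\dots,x_T$ list $L\cup R'\cup\bigcup_cY_c$. Take any $w_0\in W_0$. For $t=1,\dots,T$, let $w_t$ be the element of $W_t$ for which
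$$X_t=P_t\cup\{x_t,w_t\}\cup(W_{t-1}\setminus\{w_{t-1}\})$$
has parity $0$. Summing these parities gives $\pi(L\cup R'\cup U_1)+\pi(w_T)-\pi(w_0)=0$, so $w_T=w_0$. Hence the $X_t$ partition $L\cup R'\cup U_1$ into balanced sets of the form (\ref{eq:X}). Tile $S_{X_t}\cup X_t$ for each $t$, and tile every other $S_X$ alone. With the remaining tiles in $U$, this tiles $L\cup Z$. So $V$ is tileable and Lemma \ref{lem:tile} applies. \qed

\section{Asymptotic existence of FDFs}

An {\em $(s,\varepsilon)$-cover} of a group $X$ is a family $\cal A$ of multisets of size $s$ on $X$ such that $|{\cal A}|s^2\leq(1+\varepsilon)|X|$ and $\bigcup_{A\in\cal A}(A-A)$ misses at most $\varepsilon|X|$ elements. We first construct covers of $H$ and then turn them into cells.

\subsection{Covers with large members}

A {\em $(\Gamma,P,\delta)$-matrix} is a $P\times|\Gamma|$ matrix over a group $\Gamma$ in which the differences between any two rows miss at most $\delta|\Gamma|$ elements. For $\delta=0$ this is a difference matrix.

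\begin{lemma}\label{lem:matrix}
There is an absolute constant $C_1$ such that, for every group $J$ and every integer $P\geq2$, there is a $(\Gamma,P,2\tau(J)/P)$-matrix over a group $\Gamma\supseteq J$ of order at most $(2P)^{\tau(J)}|J|^{C_1}$.
\end{lemma}

\Proof Matrices over several groups give a matrix over their direct product, whose columns are all tuples of columns, and the errors add. So we may assume $\tau(J)=1$.

If $J$ is elementary abelian, take $P$ rows of the multiplication table of the smallest field of order at least $P$ whose additive group contains $J$. If $J$ is cyclic and nontrivial, Linnik's theorem \cite{linnik} gives a prime $p\equiv1\pmod{|J|}$ with $p\leq|J|^{C_1}$. Let $Q$ be the least power of $p$ exceeding $P$, and let $\Gamma=\F_Q^*$. Index the rows by $P$ elements $a\in\F_Q$ and the columns by $t\in\F_Q^*$. Take the entry $t-a$, or $1$ if $t=a$. For $a\neq a'$ the map $t\mapsto(t-a)/(t-a')$ is injective outside $\{a,a'\}$, so at most two elements are missed. \qed

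We use these matrices as in the classical composition of difference families \cite{jung}. Let $J$ be a subgroup of both $\Gamma$ and $X$, and let $A$ be a multiset on $X/J$ of size $|\Gamma:J|$. A {\em lift} of $A$ is a map $f:\Gamma\to X$, with $f(x+j)=f(x)+j$ for $j\in J$, that matches the cosets of $J$ in $\Gamma$ with the members of $A$.

Let $f,f'$ be lifts of $A,A'$, and let $(\gamma_t),(\gamma'_t)$ be two rows of a $(\Gamma,P,\delta)$-matrix. Consider the triples $(a,a',g)$ in which $a\in A$, $a'\in A'$ and $g\in X$ lies in the coset $a-a'$. They correspond to the orbits of $J$ on pairs $(y,y')\in\Gamma^2$, through $g=f(y)-f'(y')$. Hence all but a fraction $\delta$ of these triples are realized by the differences
\begin{equation}\label{eq:lift}
f(x+\gamma_t)-f'(x+\gamma'_t),
\end{equation}
where $t$ runs over the columns and $x$ over coset representatives of $J$ in $\Gamma$.

\begin{lemma}\label{lem:lift}
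Let $J$ be a subgroup of both $X$ and $\Gamma$, and put $w=|\Gamma:J|$. Suppose that there are a $(\Gamma,P,\delta)$-matrix and an $(s,\varepsilon)$-cover of $X/J$, where $s\geq w$ and $\varepsilon\leq1$. Then $X$ has an $(\lfloor s/w\rfloor,\ \varepsilon+2\delta+2/P+8w/s)$-cover.
\end{lemma}

\Proof Split each member of the cover into $s'=\lfloor s/w\rfloor$ parts of size $w$ and a remainder. Take lifts $f_1,\dots,f_{s'}$ of the parts, and assign the rows of the matrix to the parts cyclically, writing $(\gamma_{it})_t$ for the row of part $i$. For each column $t$ and each coset representative $x$, form the multiset $[f_i(x+\gamma_{it}):1\leq i\leq s']$. This gives $w^2|J|$ multisets per member, and $w^2|J|s'^2\leq|J|s^2$.

Among the ordered pairs in a member, a fraction at most $2w/s$ meet the remainder, and a fraction at most $1/P+2w/s$ have been assigned equal rows. Applying (\ref{eq:lift}) to the other pairs, we see that at most $\varepsilon|X|+(1+\varepsilon)(\delta+1/P+4w/s)|X|$ elements are missed. \qed

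The following is a special case of Theorem 1.1 in \cite{lll}.

\begin{theorem}\label{thm:lll}{\rm \cite{lll}}
There is a set $A\subseteq\Z_v$ with $A-A=\Z_v$ and
$$|A|=\sqrt v\left(1+O\left(\exp(-\tfrac1{10}\sqrt{\log v})\right)\right).$$
\end{theorem}

\begin{lemma}\label{lem:cover}
There is an absolute constant $C_2$ with the following property. Let $S\geq P\geq C_2$ be integers. Then $H$ has an $(s,1/P)$-cover with $s\geq S$ in each of the following cases:
\begin{itemize}
\item[$(i)$] $H$ is elementary abelian, noncyclic and of odd order, and $q\geq S^6$;
\item[$(ii)$] $H$ is cyclic and $q\geq S^2\exp(C_2(\log P)^2)$;
\item[$(iii)$] $|H[2]|\leq P$, $\log q\leq P$ and $q\geq S^2\exp(C_2(\log P)^3)$.
\end{itemize}
\end{lemma}

\Proof Let $\cal R$ be a finite commutative ring of odd order. The differences of the parabola $\{(x,x^2):x\in{\cal R}\}$ include every $(h,y)\in{\cal R}^2$ for which $h$ is a unit.

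$(i)$ Let $q=p^j$ with $p$ prime. If $j$ is even, the parabola is a $(\sqrt q,1/\sqrt q)$-cover. If $j$ is odd, put $a=\lfloor j/3\rfloor\geq j/5$, and take a subgroup $J$ of order $p^{j-2a}\geq p^a$. Apply Lemma \ref{lem:lift} to the parabola in $H/J\cong\F_{p^a}^2$, with $\Gamma=J$ and the multiplication table of the field of order $|J|$. In both cases we obtain an $(s,11q^{-1/5})$-cover with $s\geq q^{1/5}$, which is enough.

$(ii)$ This follows directly from Theorem \ref{thm:lll}.

$(iii)$ By Theorem \ref{thm:lll} there is $Q=\exp(O((\log P)^2))$ such that each cyclic group of order at least $Q$ has a cover with one member and error $P^{-3}$. Let $H_1$ be the product of the invariant factors of $H$ of order at least $Q$. Write $H=H_1\times\prod_{i\geq1}\Z_{n_i}$, where $n_{i+1}\mid n_i$, $n_1<Q$, and $n_i=1$ for large $i$. Put $a=\lceil3\log_2P\rceil$ and $m_j=n_{2aj}$. Every $m_j$ is odd, since $|H[2]|\leq P$.

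Fix $i\in\{1,\dots,2a\}$ and put $l_j=n_{2a(j-1)+i}$, so that $l_{j+1}\mid m_j\mid l_j$. Let $g_1,g_2,\dots$ be the standard generators of $\prod_j\Z_{l_j}$. The element $(l_j/m_j)g_j-g_{j+1}$ has order dividing $m_j$. The quotient by all these elements is generated by $g_1$ and has order at most $\prod_j(l_j/m_j)\leq l_1<Q$. Comparing orders, we see that they generate a copy of $\prod_j\Z_{m_j}$. By duality, $\prod_j\Z_{l_j}$ has a cyclic subgroup of order less than $Q$ with quotient $\prod_j\Z_{m_j}$.

Doing this for every $i$, we obtain a subgroup $J$ of $H$ with
$$\tau(J)\leq2a,\qquad|J|\leq Q^{2a},\qquad H/J\cong H_1\times\prod_j\Z_{m_j}^{2a}.$$
For $m_j>1$, regard $\Z_{m_j}^{2a}$ as ${\cal R}^2$. Here ${\cal R}=\Z_{m_j}[x]/(f)$, and $f$ is monic of degree $a$ and irreducible modulo each prime divisor of $m_j$. The fraction of nonunits in $\cal R$ is at most $\sum_{p\geq3}p^{-a}\leq P^{-3}$.

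Thus $H/J$ is a product of at most $\log_2q\leq2P$ groups, each having a cover with one member and error $P^{-3}$. The product of these members is an $(s_0,3P^{-2})$-cover with $s_0\geq\sqrt{q/|J|}$. Lemma \ref{lem:matrix} gives a $(\Gamma,P^2,4a/P^2)$-matrix with $\Gamma\supseteq J$ and $|\Gamma|=\exp(O((\log P)^3))$. For large $C_2$ we have $s_0/|\Gamma|\geq SP$. Lemma \ref{lem:lift} now gives a cover of $H$ with members of size at least $S$ and error $O(a/P^2)\leq1/P$. \qed

\subsection{From covers to cells}

\begin{lemma}\label{lem:cells}
Let $r>n$ be a sufficiently large prime, and put $m=r^{240}$ and $P=m^3$. Let $\Gamma\supseteq N$ be given by Lemma $\ref{lem:matrix}$. If $H$ has an $(s,1/P)$-cover with $s\geq m|\Gamma|P^6$, then there are disjoint cells of order $m$ covering all but at most $r^{-61}|V|$ elements of $V$.
\end{lemma}

\Proof Put $w=|\Gamma:N|$ and $h=\lceil\log_kP\rceil$, and note that $h+\tau(N)\leq r$. We treat each member $A$ of the cover separately.

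Split $A$ into $t_0=\lfloor s/m\rfloor$ {\em clusters} of size $m$ and a remainder. For $1\leq l\leq h$, let $p_l$ be the largest prime not exceeding $t_{l-1}/(kw)$, and put $t_l=wp_l$. For large $x$ there is a prime in $[x-x^{2/3},x]$ (cf. \cite{bhp}). By induction, $t_{l-1}/(kw)\geq P^3$ and
$$(1-1/P)\,t_{l-1}\leq kt_l\leq t_{l-1}.$$
Call the set of all clusters the {\em node} of level $0$. Inside each node of level $l-1$ choose $k$ disjoint nodes of level $l$, each consisting of $t_l$ clusters.

Put $\Gamma_l=\Gamma\times\Z_{p_l}$, so that $|\Gamma_l:N|=t_l$. Combining $k$ rows of the matrix over $\Gamma$ with $k$ rows of the multiplication table of $\Z_{p_l}$ gives a $(\Gamma_l,k,2r/P)$-matrix $(\gamma_{it})$. Consider the triples $(\iota,l,t)$ consisting of an index $\iota$, a level $l\geq1$ and a column $t$ of this matrix. Their number is $\lambda|N|\sum_{l=1}^ht_l$, which lies between $(1-O(r/P))\nu t_0$ and $\nu t_0$. Assign to them distinct pairs $(B,c)$, where $B$ is a cluster and $1\leq c\leq\nu$.

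Match the clusters in each node of level $l$ with the cosets of $N$ in $\Gamma_l$. For $1\leq j\leq m$, use this matching to lift the $j$th members of these clusters to $G$. Now take a triple $(\iota,l,t)$ with its pair $(B,c)$, a node of level $l-1$, and a coset representative $x$ of $N$ in $\Gamma_l$. Let $f_{ij}:\Gamma_l\to G$ be the $j$th lift for the $i$th node of level $l$ inside the given node. Form the complete $(k+1)$-partite configuration of class $c$, with all indices equal to $\iota$, whose part $i\geq1$ has the values
$$f_{i1}(x+\gamma_{it}),\ \dots,\ f_{im}(x+\gamma_{it}),$$
and whose part $0$ has as values arbitrary representatives in $G$ of the members of $B$.

The number of configurations obtained from $A$ is
$$\lambda|N|\sum_{l=1}^hk^{l-1}t_l^2\leq\frac{\lambda|N|t_0^2}{k(k-1)}=\frac{\nu t_0^2}{k}.$$
So the whole cover gives at most $(1+1/P)(K+k)\nu q/k=(1+O(1/P))|V|$ edges.

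All but a fraction $O(r/P)$ of the pairs $(a,a')$ in $A$ lie in different nodes of level $h$. Each such pair is separated at some level. By (\ref{eq:lift}), for each index $\iota$ all but a fraction $O(r/P)$ of the triples $(a,a',g)$ with $g\in a-a'$ give a label $(\{g,-g\},\iota)$. Moreover, if $(B,c)$ has been assigned, $a\in B$, and $a'$ lies in a node of level $h$, then $(a'-a,c)$ is a label. By the definition of a cover, the labels include all but $O(r/P)|V|$ elements of $V$.

Comparing the two counts, only $O(r/P)|V|$ edges have a label that is repeated or lies outside $V$. Discard every configuration containing such an edge. The others are disjoint cells, and they miss $O(r^3m^2/P)|V|\leq r^{-61}|V|$ elements. \qed

\noindent{\bf Proof of Theorem \ref{thm:main} \ } Necessity was shown in Section 2. For sufficiency, enlarge $r_0$ so that Lemmas \ref{lem:cover} and \ref{lem:cells} apply, and let $r$ be the least prime not below $\max\{r_0,n+1,\log q\}$. With $m$, $P$ and $\Gamma$ as in Lemma \ref{lem:cells}, put
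$$S=m|\Gamma|P^6=r^{O(\tau(N))}.$$
We have $|H[2]|=|H/2H|\leq|G/2G|\leq|N|\leq P$ and $\log q\leq P$. Since $\tau(N)\leq\log_2r$, the three cases of Lemma \ref{lem:cover} require lower bounds on $q$ of the forms
$$r^{O(\tau(N))},\qquad\exp(O((\log r)^2)),\qquad\exp(O((\log r)^3)).$$
If $\log q\leq\max\{r_0,n+1\}$, then $r=n^{O(1)}$, and these bounds follow from $(i)$, $(ii)$ and $(iii)$ respectively when $C$ is large. Otherwise $r=O(\log q)$, and all three bounds are at most $\exp(O((\log\log q)^3))$. They then hold because $q\geq3^C$.

So $H$ has an $(s,1/P)$-cover with $s\geq S$, and $q\geq m^5$. Lemma \ref{lem:cells} and Theorem \ref{thm:transfer} give the FDF. \qed

\section{Applications}

In this section $C$ is again a sufficiently large absolute constant.

\begin{theorem}\label{thm:rbibd}
Let $k\geq3$.
\begin{itemize}
\item[$(1)$] For $v\geq k^{C\log k}$, there is a $1$-rotational $(v,k,1)$-RBIBD over $\Z_{v-1}$ if and only if $v\equiv k\pmod{k(k-1)}$ and, when $k$ is odd, $v\equiv1$ or $k\pmod8$.
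\item[$(2)$] If $k$ is even, $v\equiv k\pmod{k(k-1)}$ and $v\geq k^{C(\log k)^2}$, then there is a $1$-rotational $(v,k,1)$-RBIBD over every abelian group of order $v-1$.
\end{itemize}
\end{theorem}

\Proof Apply Proposition \ref{prop:rot} and Theorem \ref{thm:main} with $\lambda=1$, $|N|=k-1$ and $v-1=(k-1)q$. Condition $(a)$ becomes $v\equiv k\pmod{k(k-1)}$. For even $k$ the group then has odd order, and there is no other condition.

Let $k$ be odd and $G$ cyclic. Then $N$ contains the involution, and the only subgroup of index $2$ is $2G$. Condition $(b)$ reads $8\mid(k-1)q$ for even $q$, and $8\mid(k-1)(q-1)$ for odd $q$. Equivalently, $8$ divides one of $(k-1)q=v-1$ and $(k-1)(q-1)=v-k$. \qed

Section 6 of \cite{cfw} derives codes and sequences from an elementary $(\Z_{v-1},N,k,1)$-FDF, using results of C. Ding and J. Yin \cite{dy} and of J. Bao and L. Ji \cite{bj}. Such an FDF yields an optimal constant composition code and a strictly optimal frequency hopping sequence with the parameters below. We refer to \cite{cfw} for the definitions.

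\begin{corollary}
Let $v\geq k^{C\log k}$ satisfy the congruences in Theorem $\ref{thm:rbibd}(1)$. Then there are an optimal $(v-1,v-1,v-k,[(k-1)^1k^{v/k-1}])_{v/k}$ constant composition code and a strictly optimal frequency hopping sequence of length $v-1$ over an alphabet of size $v/k$.
\end{corollary}

\section{Concluding remarks}

A threshold of polynomial size is needed in Theorem \ref{thm:main}$(i)$, even for cyclic $N$. Take $q=7^{2j+1}$ with $j\geq1$, $k=q-1$, $N=\Z_{k-1}$ and $G=N\times\F_q^+$. Conditions $(a)$ and $(b)$ hold with $\lambda=1$. But an FDF would give an affine plane of order $k\equiv6\pmod8$, contrary to the Bruck--Ryser theorem. We have not tried to optimize $C$, so our results improve the numerical thresholds of \cite{cfw} only for large $k$.

The main question left open is whether a polynomial threshold also holds for prime $q$. Theorem \ref{thm:transfer} and Lemma \ref{lem:cells} reduce it to an approximate problem. Suppose that, for some fixed $\varepsilon>0$, every large cyclic group $\Z_q$ has an $(s,q^{-\varepsilon})$-cover with $s\geq q^{\varepsilon}$. Then the proof above replaces the bound in Theorem \ref{thm:main}$(ii)$ by $n^{C\tau(N)}$. In particular, a power saving in Theorem \ref{thm:lll} would be enough.

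We have also not treated even $\lambda$ when $G$ has involutions outside $N$. Theorem 3.3 of \cite{cfw} gives FDFs in some of these cases.

\end{document}
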